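\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fD}{\mathfrak{d}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\fN}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}

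\begin{document}

\title[Multiplicity One, a subpolynomial version]
{Multiplicity One for Hilbert modular forms, a subpolynomial version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\pi'$ be Hilbert newforms of analytic conductor at most $Q$
over a fixed totally real field. Suppose that $\pi$ is not dihedral and that
$\pi'$ is not a twist of $\pi$. We prove that $|a_{v}(\pi)| \ne |a_{v}(\pi')|$
for almost all places $v$ already in a range of norms $Q^{o(1)}$, uniformly in
the levels, the weights and the Hecke fields. For bounded weights the range is
$\exp(C\sqrt{\log Q \log\log Q})$. This gives effective multiplicity one
theorems for $SL(2)$ and for $GL(2)$, for such forms, in which the usual power
of $Q$ is replaced by $Q^{o(1)}$. Two distinct newforms differ at a proportion
at least $1/4 - o(1)$ of the places in this range, and $1/4$ is optimal.

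The proof uses the recent zero-free half-plane for Hecke $L$-functions of
finite order. It needs no hypothesis on the zeros of the $L$-functions of
$\pi$, $\pi'$ or their products.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction} \label{S:1}

Fix a totally real number field $K$. We write $q_{v}$ for the norm of a finite
place $v$, and $N_{S} = \prod_{v \in S} q_{v}$ for a finite set $S$ of finite
places.

\medskip

A cuspidal automorphic representation of $\GL_{d}(\bA_{K})$ is determined by
its local components outside any finite set $S$ (\cite{JS81}). The effective
problem asks how far one must go to tell apart two representations of analytic
conductor at most $Q$. Brumley (\cite{Br06}) showed that a power of $Q$ is
enough, and Liu and Y.\@ Wang (\cite{LW09}) obtained $Q^{2d+\epsilon}$.
Song Wang (\cite{Wa15}) needed the case $d = 1$, with a set $S$ removed, for
his effective Grunwald--Wang theorem. His paper ends with the bound
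$Q^{2d+\epsilon} N_{S}^{d^{2}+\epsilon}$ for $d \geq 2$.

\medskip

For classical newforms of weight $k$ and level $N$, Sturm's bound (\cite{St87})
is roughly $kN$. Subconvexity lowers the exponent in various ranges
(\cite{KMV02}, \cite{HY26}). As far as we know, the unconditional bounds in the
literature which hold for every pair are all powers of the conductor, while GRH
gives a power of $\log Q$ (\cite{GH93}). Duke and Kowalski (\cite{DK00}) reached
powers of $\log Q$ unconditionally, at the price of a set of exceptions.

\medskip

When the forms are fixed and the range of places tends to infinity, much more
is known. Distinct cusp forms on $GL(2)$ differ on a set of density at least
$1/8$ (\cite{Ra94}). The eigenvalues of a non-CM newform vanish on a set of
density zero (\cite{Se81}). Their absolute values determine the form up to twist
(\cite{Ra00}), and agree with those of an inequivalent form only on a set of
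density zero (see \cite{Rj98} and the appendix of \cite{DK00}). We show that, for
Hilbert modular forms, all of this is already visible among the places of
norm $Q^{o(1)}$.

\medskip

One of our inputs is recent. OpenAI (\cite{OAI26}) proved that Dirichlet
$L$-functions have a common zero-free half-plane, and Cureton--Thorner
(\cite{CT26}) and B.\@ Liu (\cite{Liu26}) extended this to Hecke characters of
finite order over all number fields. These works are at present preprints. We
quote the result as Theorem~\ref{T:203}, and our main theorems depend on it.
Some input of this kind is unavoidable, since Theorem~\ref{TM:3} for a form and
its quadratic twists contains Vinogradov's conjecture on the least nonresidue.

\medskip

We need some notation. Let $\cH$ be the set of unitary cuspidal representations
$\pi$ of $\GL_{2}(\bA_{K})$, with central character $\omega_{\pi}$ of finite
order, which are generated by Hilbert newforms whose weights $k_{j}$ are at
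least $2$ and all of one parity. If $\fN_{\pi}$ is the level, put
\[
k(\pi) = \max_{j} k_{j}, \qquad \cC(\pi) = N(\fN_{\pi}) \prod_{j} k_{j}^{2}.
\]
Up to constants, $\cC(\pi)$ is the analytic conductor. For an automorphic
representation $\tau$ unramified at $v$, let $a_{v}(\tau)$ be the trace of its
Satake parameter. We call $\pi$ \emph{dihedral} if
$\pi \otimes \chi_{M} \cong \pi$ for the character $\chi_{M}$ of some quadratic
extension $M/K$. Constants, implied or named, may depend on $K$, and any other
dependence is indicated. We write $\log_{j}$ for the $j$-th iterate of $\log$.

\medskip

Throughout, $\pi, \pi' \in \cH$, the number $Q \geq 16$ is an upper bound for
$\cC(\pi)$ and $\cC(\pi')$, and $k = \max(k(\pi), k(\pi'))$. A finite place is
\emph{good} if it does not divide $R = 2 N(\fN_{\pi} \fN_{\pi'})$. Let $\bP$ be
a probability measure on the good places with $\sqrt{x} < q_{v} \leq x$. We
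consider two settings, each involving a constant $C$:

\medskip

(A) $\bP(v)$ is proportional to $1/q_{v}$, and
$x \geq Q^{C \log_{3} Q / \log_{2} Q}$.

\medskip

(B) $\bP$ is uniform, and $x \geq k^{C} \exp(C \sqrt{\log Q \log_{2} Q})$.

\begin{main} \label{TM:1}
For every $0 < \epsilon < 1$ there are $C$ and $Q_{0}$, depending only on $K$
and $\epsilon$, such that the following holds for $Q \geq Q_{0}$ in both
settings. Assume that $\pi$ is not dihedral.

\textnormal{(1)} $\bP\{v : a_{v}(\pi) = 0\} \leq \epsilon$.

\textnormal{(2)} If $\pi'$ is not a twist of $\pi$, then
$\bP\{v : |a_{v}(\pi)| = |a_{v}(\pi')|\} \leq \epsilon$.
\end{main}

The next theorem allows dihedral forms and twists.

\begin{main} \label{TM:2}
With the same quantifiers, the following holds for all $\pi$ and $\pi'$.

\textnormal{(1)} If $\pi'$ is not a twist of $\pi$, then
$\bP\{v : |a_{v}(\pi)| \ne |a_{v}(\pi')|\} \geq 1/4 - \epsilon$.

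\textnormal{(2)} If $\pi \not\cong \pi'$, then
$\bP\{v : \pi_{v} \not\cong \pi'_{v}\} \geq 1/4 - \epsilon$.
\end{main}

\emph{Remark}: The constant in (2) is best possible. If $\pi$ is dihedral with
respect to $M$ and $\chi \ne 1, \chi_{M}$ is quadratic, then $\pi$ and
$\pi \otimes \chi$ differ at a good place $v$ only if $\chi_{M}(v) = 1$ and
$\chi(v) = -1$.

\begin{main} \label{TM:3}
\textnormal{\textbf{($S$-version)}}
There is a constant $C$ with the following property. Let $\pi \not\cong \pi'$,
and let $S$ be a finite set of finite places. Then there is a good place $v$
such that

\textnormal{(1)} $v \notin S$.

\textnormal{(2)} $\pi_{v} \not\cong \pi'_{v}$. If $\pi'$ is not a twist of
$\pi$, then even $|a_{v}(\pi)| \ne |a_{v}(\pi')|$.

\textnormal{(3 A)} $q_{v} \ll Q^{C \log_{3} Q / \log_{2} Q} + (\log N_{S})^{2}$.

\textnormal{(3 B)} $q_{v} \ll k^{C} \exp(C \sqrt{\log Q \log_{2} Q}) + \log N_{S}$.
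\end{main}

For forms in $\cH$, this replaces the bound $Q^{4+\epsilon} N_{S}^{4+\epsilon}$
of \cite{Wa15} by $Q^{\epsilon} + (\log N_{S})^{2}$. The second half of (2)
gives the same bound for their adjoint lifts to $GL(3)$. Here is a consequence
in classical terms.

\begin{corollary} \label{T:101}
The $\bQ$-algebra generated by the Hecke operators on
$S_{k}^{\rm new}(\Gamma_{0}(N))$ is generated by $O(\log kN)$ operators $T_{p}$,
all with $p \ll_{\epsilon} (kN)^{\epsilon}$.
\end{corollary}

The proof is a dichotomy in the degree $D$ of the field generated by the numbers
$|a_{v}(\pi)|^{2}$, a degree which is only known to be at most a power of $Q$.

\medskip

When $D$ is small, we use Galois representations. Faltings (\cite{Fa83}, proof
of Satz 5) observed that a difference of traces can be detected in a finite
quotient whose order does not depend on how congruent the two representations
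are. We iterate his construction, and at each step we apply the uncertainty
inequality for finite groups (\cite{Me92}). The outcome is a form of Serre's
$l$-adic Chebotarev theorem (\cite{Se81}) which needs no bound for the index of
the image.

\medskip

When $D$ is large, these quotients are too big to be useful. But the set of
places at which $|a_{v}(\pi)| = |a_{v}(\pi')|$ is the same for all Galois
conjugates of the pair, and after a twist so is the ratio
$a_{v}(\pi')/a_{v}(\pi)$ on it. If that set were large, Ramakrishnan's tensor
product lift would turn the conjugates into many cusp forms on $GL(4)$, all
correlating with one function. A large sieve forbids this. The sieve follows
Linnik's method as in \cite{DK00}, with Selberg weights as in \cite{BTZ22}. The
use of Galois conjugates to pass from an average to an individual is familiar
from Rohrlich's work (\cite{Ro84}).

\medskip

\emph{Remark}: The method does not reach the power of $\log Q$ predicted by GRH.
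It does not cover Maass forms, for which no Galois action is available, or
general forms on $GL(d)$ with $d \geq 3$, for which the tensor product lift is
missing.

\medskip

Section~\ref{S:2} collects the results that we quote. In Section~\ref{S:3} we
state a variant of Theorem~\ref{TM:1} in terms of $D$, prove it, and deduce the
theorems above. The large sieve is stated there and proved in Section~\ref{S:4}.

\section{Preliminaries} \label{S:2}

\subsection{Hilbert Modular Forms}

For a good place $v$ put $t_{v}(\pi) = a_{v}(\pi)^{2}/\omega_{\pi}(v)$. We write
$\Ad$ for the three-dimensional adjoint representation of $\GL_{2}$, and $G_{K}$
for the absolute Galois group of $K$.

\begin{proposition} \label{T:201}
Let $\pi \in \cH$, and put $w = (k(\pi)-1)/2$.

\textnormal{(1) (\cite{Bl06})} The Satake parameters of $\pi$ have eigenvalues
of absolute value $1$. Thus $t_{v}(\pi) = |a_{v}(\pi)|^{2} \in [0,4]$.

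\textnormal{(2) (\cite{Sh78}, \S 2)} The numbers $q_{v}^{w} a_{v}(\pi)$ are
algebraic integers and generate a number field $\bQ(\pi)$. For
$\sigma \in {\rm Aut}(\bC)$ there is $\pi^{\sigma} \in \cH$, with the same level
and permuted weights, such that $\omega_{\pi^{\sigma}} = \sigma \circ \omega_{\pi}$
and $q_{v}^{w} a_{v}(\pi^{\sigma}) = \sigma(q_{v}^{w} a_{v}(\pi))$.

\textnormal{(3) (\cite{Ta89}, \cite{Ta95})} For each prime $l$ and each
$\iota : \bC \cong \Ql$ there is a continuous irreducible representation
$\rho_{\pi} : G_{K} \to \GL_{2}(\Ql)$, unramified at $v \nmid l\fN_{\pi}$, such
that the eigenvalues of $\rho_{\pi}(\Fr_{v})$ correspond under $\iota$ to
$q_{v}^{w}$ times the Satake eigenvalues.

\textnormal{(4) (\cite{Ri77}; \cite{Ne12}, Appendix B)} The image of
$\rho_{\pi}$ in $\PGL_{2}$ is infinite. It is Zariski dense if $\pi$ is not
dihedral.
\end{proposition}

In particular
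\[
t_{v}(\pi^{\sigma}) = \sigma(t_{v}(\pi)), \qquad
1 + \tr \Ad \rho_{\pi}(\Fr_{v}) = \iota(t_{v}(\pi)).
\]
The conjugates of $\pi$ lie in spaces of cusp forms of total dimension at most
$Q^{O(1)}$, so $[\bQ(\pi):\bQ] \leq Q^{O(1)}$. Being dihedral is preserved by
conjugation.

\begin{proposition} \label{T:202}
\textnormal{(1) (\cite{GJ78})} The lift $\Ad \pi$ is automorphic on $GL(3)$. It
is cuspidal if $\pi$ is not dihedral. If $\pi$ is dihedral with respect to $M$,
then $\Ad \pi = \chi_{M} \boxplus \tau$, where $\tau$ has central character
$\chi_{M}$.

\textnormal{(2) (\cite{Ra00}, Theorem M)} The product
$\pi' \boxtimes \tilde{\pi}$ is an isobaric automorphic representation of $GL(4)$.

\textnormal{(3) (\cite{Ra00}, Theorem 4.1.2)} $\Ad \pi \cong \Ad \pi'$ if and
only if $\pi'$ is a twist of $\pi$.
\end{proposition}

In the dihedral case $\tau$ is cuspidal. Otherwise $\Ad \pi$ would be a sum of
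three quadratic characters, contrary to Proposition~\ref{T:201} (4). So
$\Ad \pi$ always has exactly one cuspidal constituent of degree at least $2$,
which we call $\tau(\pi)$. It determines $\Ad \pi$. In the dihedral case
$t_{v}(\pi) \ne 0$ forces $\chi_{M}(v) = 1$. Hence in both cases
\begin{equation} \label{E:1}
t_{v}(\pi) \geq 1 + a_{v}(\tau(\pi)) \qquad \text{whenever } t_{v}(\pi) \ne 0.
\end{equation}

Let $\cT$ be the set of unitary cuspidal representations of $\GL_{m}(\bA_{K})$,
$2 \leq m \leq 4$, which have central character of finite order, are unramified
and tempered at the good places, and have analytic conductor at most $Q^{c_{0}}$.
The lifts above preserve local factors. So by \cite{BH97} we can fix $c_{0}$ such
that $Q^{c_{0}}$ bounds the analytic conductors of $\tau(\pi^{\sigma})$,
$\tau(\pi'^{\sigma})$, and all twists of
$\pi'^{\sigma} \boxtimes \widetilde{\pi^{\sigma}}$ by powers of
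$\omega_{\pi'}/\omega_{\pi}$.

\medskip

We use the following facts of Rankin--Selberg theory (\cite{JS81}, \cite{MW89};
see also \cite{Br06}). An isobaric representation is determined by almost all of
its Satake parameters. If its cuspidal constituents are unitary and have
multiplicities $m_{i}$, its partial $L$-function against its dual has a pole of
order $\sum m_{i}^{2}$ at $s = 1$. For distinct $\tau, \tau' \in \cT$, the finite
part $L(s, \tau \times \tilde{\tau}')$ is entire, the inverse roots of its
factor at $v$ have absolute value at most $q_{v}$, and
\begin{equation} \label{E:2}
L(s, \tau \times \tilde{\tau}') \ll \bigl(Q (1 + |{\rm Im}\, s|)\bigr)^{O(1)}
\qquad ({\rm Re}\, s \geq 3/4).
\end{equation}

\subsection{Estimations}

We write $n_{L}$ and $d_{L}$ for the degree and the absolute discriminant of a
number field $L$.

\begin{theorem} \label{T:203}
\textnormal{(\cite{CT26}, Theorem 1.1 and Corollary 1.2; \cite{Liu26}, Main theorem)}
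The $L$-function of a Hecke character of finite order over any number field has
no zero with ${\rm Re}\, s > 31/32$.
\end{theorem}

We use it only through the next statement. Put $\kappa = 1/64$.

\begin{proposition} \label{T:204}
Let $y \geq 2$.

\textnormal{(1)} Let $L/M$ be a Galois extension of number fields with group $G$,
and let $W \subset G$ be stable under conjugation. The number of places of $M$ of
norm at most $y$ which are unramified in $L$ and have Frobenius in $W$ is
\[
\frac{|W|}{|G|} \Li(y) + O\bigl(|G| (n_{L} + \log d_{L})\, y^{1-\kappa}\bigr),
\]
with an absolute constant.

\textnormal{(2)} Let $[M:K] \leq 2$, and let $\theta$ be a Hecke character of $M$
of finite order, whose conductor has norm $N(\theta)$. Then
\[
\sum_{q_{w} \leq y} \theta(w) = \mathbf{1}_{\theta = 1} \Li(y)
+ O\bigl(y^{1-\kappa} \log(2 d_{M} N(\theta))\bigr).
\]
\end{proposition}

These are the usual consequences of the explicit formula (\cite{LO77};
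\cite{IK04}, Chapter 5), with the bound $|y^{\rho}| \leq y^{31/32}$ in place of
GRH. For (1) see also \cite{FSW26}, Theorem 1.1. We also recall from \cite{Se81},
\S 1, that if $L/K$ is Galois and unramified outside the divisors of an integer
$R' \geq 2$, then
\begin{equation} \label{E:3}
\log d_{L} \ll [L:K] \log(R' [L:K]).
\end{equation}

From now on $\bP$ is either of the two measures of Section~\ref{S:1}. Until
Section~\ref{S:33} we assume only that $x \geq (c \log Q)^{2/\kappa}$ for a large
constant $c$. There are $O(\log Q)$ finite places which are not good. So
Proposition~\ref{T:204} gives
\begin{equation} \label{E:4}
\bP(v) \leq 2/q_{v} \ \text{ in (A)}, \qquad \bP(v) \leq 2 (\log x)/x \ \text{ in (B)}.
\end{equation}
Thus $\bP(v) \leq \Delta/q_{v}$, where $\Delta = 2$ in (A) and $\Delta = 2\log x$
in (B).

\begin{lemma} \label{T:205}
Let $|f(v)| \leq 4$ and $B \geq \log Q$. If
$\sum_{q_{v} \leq y} f(v) = \delta \Li(y) + O(B y^{1-\kappa})$ for all $y \geq 2$,
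then $\sum_{v} \bP(v) f(v) = \delta + O(B x^{-\kappa/2})$.
\end{lemma}

\emph{Proof}: Sum over the good places with $\sqrt{x} < q_{v} \leq x$. By partial
summation, $\sum f(v)/q_{v} = \delta \log 2 + O(B x^{-\kappa/2})$. Also
$\sum f(v) = \delta \Li(x) + O(B x^{1-\kappa})$. Now divide by the same sums for
$f = 1$. \qed

\section{The Variant and the Proof} \label{S:3}

\subsection{The Variant}

Let $E(\pi)$ be the number field generated by the $t_{v}(\pi)$ for good $v$, and
let $D(\pi)$ be its degree. We study two sets of good places, each with its own
degree:
\begin{align*}
V_{0} &= \{v : t_{v}(\pi) = 0\}, & D_{0} &= D(\pi), \\
V_{1} &= \{v : t_{v}(\pi) = t_{v}(\pi') \ne 0\}, & D_{1} &= \max(D(\pi), D(\pi')).
\end{align*}
In the next two theorems $\pi$ is not dihedral. In the assertions on $V_{1}$ we
also assume that $\pi'$ is not a twist of $\pi$.

\begin{theorem} \label{T:301}
\textnormal{\textbf{(Small degree)}}
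For $i = 0, 1$ and every integer $s \geq 1$,

\textnormal{(1)} $\bP(V_{i}) \leq e^{-s}
+ O\bigl(e^{O(s D_{i}^{2})} x^{-\kappa/2} \log Q\bigr)$.

\textnormal{(2)} $\bP(V_{i}) \leq e^{-s}
+ O\bigl((k D_{i} \log Q)^{O(s)} x^{-\kappa/2}\bigr)$.
\end{theorem}

For $0 < \eta < 1$ put
\begin{equation} \label{E:5}
u = \Bigl\lceil c_{1} \Bigl(1 + \frac{2 \log Q}{\log x}\Bigr) \Bigr\rceil,
\qquad Z = \bigl(c_{2} u \Delta / \eta^{2}\bigr)^{u},
\end{equation}
where $c_{1}, c_{2} \geq 1$ are constants fixed in Section~\ref{S:4}.

\begin{theorem} \label{T:302}
\textnormal{\textbf{(Large degree)}}
Assume $Z \leq \sqrt{x}$. If $i \in \{0,1\}$ and $D_{i} > 3Z$, then
\[
\bP(V_{i}) \leq 2\eta + O(\Delta x^{-1/4} \log Q).
\]
\end{theorem}

This rests on the following large sieve, which is proved in Section~\ref{S:4}.

\begin{theorem} \label{T:303}
Assume $Z \leq \sqrt{x}$, and let $b_{v}$ be complex numbers with
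$|b_{v}| \leq 1$. Then at most $Z$ representations $\tau \in \cT$ satisfy
\[
\Bigl| \sum_{v} \bP(v)\, b_{v}\, a_{v}(\tau) \Bigr| \geq \eta.
\]
\end{theorem}

\emph{Remark}: Theorems~\ref{T:302} and~\ref{T:303} use only the support of $\bP$
and the bound $\bP(v) \leq \Delta/q_{v}$. They do not depend on
Theorem~\ref{T:203}.

\subsection{Main Arguments and Proofs}

We begin with a statement on Galois representations of any dimension.

\begin{proposition} \label{T:304}
Let $\rho : G_{K} \to \GL_{n}(\Ql)$ be continuous and unramified outside $lR$.
Assume that its image $\Gamma$ spans a $\bQ_{l}$-space of dimension at most the
integer $r$. Let $f$ be a linear form on $n \times n$ matrices which is a class
function on $\Gamma$ and does not vanish identically on any nonempty open subset
of $\Gamma$. Then for every integer $j \geq 1$,
\[
\bP\{v : v \mid l \text{ or } f(\rho(\Fr_{v})) = 0\}
\leq (1 - 1/r)^{j} + O(l^{3rj} x^{-\kappa/2} \log Q).
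\]
For $j = 1$ it is enough that $f$ be not identically zero on $\Gamma$.
\end{proposition}

\emph{Proof}: (Step-1): We define open normal subgroups $U_{i}$ of $\Gamma$,
starting from $U_{0} = \Gamma$. Let $\cA_{i}$ be the $\bZ_{l}$-span of $U_{i}$.
It is a ring, and as $U_{i}$ is compact, it is free of rank at most $r$. Let
$U_{i+1}$ be the kernel of $U_{i} \to (\cA_{i}/l\cA_{i})^{\times}$. Conjugation
by $\Gamma$ preserves $\cA_{i}$, so $U_{i+1}$ is normal in $\Gamma$. Moreover
$[U_{i} : U_{i+1}] \leq l^{r}$.

\medskip

(Step-2): Let $gU_{i}$ be a coset on which $f$ is not identically zero. We claim
that $f$ has no zero on a proportion at least $1/r$ of the cosets of $U_{i+1}$
inside $gU_{i}$.

Let $\gamma$ be a value of $f$ on $gU_{i}$ of largest $l$-adic absolute value.
Then $a \mapsto f(ga)/\gamma$ is integral on $\cA_{i}$, and its reduction is an
additive map $\cA_{i}/l\cA_{i} \to \overline{\bF}_{l}$. This restricts to a
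nonzero function $\phi$ on the finite group $H = U_{i}/U_{i+1}$. Every left
translate of $\phi$ is again the restriction of such an additive map. So the
translates span a space of dimension at most $r$ over $\overline{\bF}_{l}$.
Choose a basis consisting of translates. Each point of $H$ is in the support of
some translate, hence of some member of this basis. Therefore
$r\,|{\rm supp}\, \phi| \geq |H|$, which proves the claim.

\medskip

(Step-3): Let $W \subset G = \Gamma/U_{j}$ be the set of cosets which contain a
zero of $f$. It is stable under conjugation, and $|W|/|G| \leq (1-1/r)^{j}$ by
(Step-2) and induction. Let $L/K$ be the extension with group $G$. Since
$|G| \leq l^{rj}$, \eqref{E:3} gives
$|G|(n_{L} + \log d_{L}) \ll l^{3rj} \log Q$. Now apply
Proposition~\ref{T:204} (1) and Lemma~\ref{T:205}. The $O(1)$ places above $l$
are absorbed in the error term. \qed

\begin{lemma} \label{T:305}
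Let $F$ be the closure of $\iota(E(\pi))$ in $\Ql$. The image of
$\Ad \rho_{\pi}$ spans a $\bQ_{l}$-space of dimension at most
$9[F:\bQ_{l}] \leq 9 D(\pi)$.
\end{lemma}

\emph{Proof}: By the Chebotarev theorem, all traces of $\Ad \rho_{\pi}$ lie in
$F$. The representation is semisimple, so the trace form is nondegenerate on the
$\Ql$-span of its image. Choose a basis $g_{1}, \ldots, g_{b}$ of this span
inside the image, so that $b \leq 9$. The coordinates of any $g$ in the image
are obtained from the numbers $\tr(g g_{i}) \in F$ by inverting the matrix
$(\tr(g_{i} g_{j})) \in \GL_{b}(F)$. Hence they lie in $F$. \qed

\begin{lemma} \label{T:306}
Let $E = E(\pi)$ and $D = D_{0}$, or let $E = E(\pi) E(\pi')$ and $D = D_{1}$.
Then $E$ embeds in $\bQ_{l}$ for some prime $l \leq (k D \log Q)^{O(1)}$.
\end{lemma}

\emph{Proof}: First we find small generators. Let $\sigma \in {\rm Aut}(\bC)$ be
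nontrivial on $E(\pi)$. Apply Proposition~\ref{T:304} with $l = 2$ and $j = 1$ to
$\Ad \rho_{\pi} \oplus \Ad \rho_{\pi^{\sigma}}$, taking for $f$ the difference of
the traces of the two blocks. By Lemma~\ref{T:305} we may take $r = 18D$. The
resulting bound is less than $1$ for some $x = Y$, independent of $\sigma$, with
$\log Y \ll D + \log_{2} Q$. So $\sigma$ moves $t_{v}(\pi)$ for some good $v$
with $q_{v} \leq Y$.

Hence $E(\pi)$ is generated by the numbers $q_{v}^{k(\pi)-1} t_{v}(\pi)$ with
$q_{v} \leq Y$. By Proposition~\ref{T:201} these are algebraic integers, and all
their conjugates have absolute value at most $4Y^{k}$. In the second case of the
lemma the same applies to $\pi'$.

Adjoining these generators one at a time, we obtain a $\bQ$-basis of $E$
consisting of monomials in them of total degree less than $n_{E} \leq D^{2}$.
The discriminant of this basis is a nonzero multiple of $d_{E}$. Hadamard's
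inequality then gives
\[
\log d_{E} \ll k D^{4} (D + \log_{2} Q).
\]
By Proposition~\ref{T:204} (1) with $L = M = E$, the field $E$ has
$\Li(y) + O((n_{E} + \log d_{E}) y^{1-\kappa})$ primes of norm at most $y$. At
most $n_{E} \sqrt{y}$ of them have residue degree greater than $1$, and
$O(\log d_{E})$ are ramified over $\bQ$. For a suitable
$y \leq (k D \log Q)^{O(1)}$ some prime remains, and its completion is
$\bQ_{l}$. \qed

\medskip

\emph{Proof of Theorem~\ref{T:301}}: For $V_{0}$ take
$\rho = 1 \oplus \Ad \rho_{\pi}$ and let $f$ be the trace. For $V_{1}$ take
$\rho = \Ad \rho_{\pi} \oplus \Ad \rho_{\pi'}$ and let $f$ be the difference of
the traces of the two blocks. Then $f(\rho(\Fr_{v})) = 0$ for all $v \in V_{i}$
prime to $l$.

We check the hypothesis of Proposition~\ref{T:304}. In the first case the Zariski
closure of $\Gamma$ is $\PGL_{2}$, by Proposition~\ref{T:201} (4). In the second
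case it is a subgroup of $\PGL_{2} \times \PGL_{2}$ which maps onto the first
factor. As $\PGL_{2}$ is simple, this subgroup either contains
$\PGL_{2} \times 1$ or is the graph of an automorphism. All automorphisms are
inner, so a graph would give $\Ad \pi \cong \Ad \pi'$. This is excluded by
Proposition~\ref{T:202} (3).

Since $\PGL_{2}$ is connected, in both cases the Zariski closure of every open
subgroup of $\Gamma$ contains the copy of $\PGL_{2}$ belonging to $\pi$. The form
$f$ is not constant on any coset of this copy. So $f$ does not vanish identically
on a nonempty open subset of $\Gamma$.

Now apply Proposition~\ref{T:304} with $j = rs$, using Lemma~\ref{T:305}. For (1)
take $l = 2$ and $r = 18 D_{i}$. For (2) take $l$ from Lemma~\ref{T:306}, choose
$\iota$ with $\iota(E) \subset \bQ_{l}$, and take $r = 18$. \qed

\medskip

\emph{Proof of Theorem~\ref{T:302}}: (Step-1): The set $V_{0}$. There are $D_{0}$
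distinct representations $\Ad \pi^{\sigma}$ in $\cT$, and each has $a_{v} = -1$
on $V_{0}$. Theorem~\ref{T:303}, with $b_{v}$ the indicator function of $V_{0}$,
gives $\bP(V_{0}) < \eta$.

\medskip

(Step-2): The set $V_{1}$, when $k(\pi) \not\equiv k(\pi') \pmod 2$. Let
$\nu = \omega_{\pi'}/\omega_{\pi}$, and let $m \leq Q^{O(1)}$ be its order. For
$v \in V_{1}$, whatever the parities, put
\[
\zeta_{v} = a_{v}(\pi')/a_{v}(\pi).
\]
Then $\zeta_{v}^{2} = \nu(v)$, so $\zeta_{v}$ is a $2m$-th root of unity.

If the parities differ, Proposition~\ref{T:201} (2) shows that $\sqrt{q_{v}}$
lies in the field generated by $\bQ(\pi)$, $\bQ(\pi')$ and the $2m$-th roots of
unity. This field has degree at most $Q^{O(1)}$, so it contains the square roots
of only $O(\log Q)$ primes. Hence $V_{1}$ has $O(\log Q)$ places of degree one.
The places of higher degree have total mass $O(\Delta x^{-1/4})$. This proves the
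theorem in the present case. From now on the parities are equal.

\medskip

(Step-3): A family on $GL(4)$. Let $\pi_{1} \in \{\pi, \pi'\}$ have
$D(\pi_{1}) = D_{1}$. Choose a set $\Sigma$ of $D_{1}$ automorphisms of $\bC$
with distinct restrictions to $E(\pi_{1})$. The representations
$\tau(\pi_{1}^{\sigma}) \in \cT$, $\sigma \in \Sigma$, are then distinct.

Each $\sigma \in \Sigma$ acts on the $2m$-th roots of unity as the $j$-th power,
for an odd integer $j = j(\sigma)$. Put
\[
\Pi_{\sigma} = (\pi'^{\sigma} \boxtimes \widetilde{\pi^{\sigma}}) \otimes \nu^{(1-j)/2}.
\]
At the good places, $L(s, \Pi_{\sigma} \times \tilde{\Pi}_{\sigma})$ agrees with
\[
\zeta_{K}(s)\, L(s, \Ad \pi^{\sigma})\, L(s, \Ad \pi'^{\sigma})\,
L(s, \Ad \pi^{\sigma} \times \Ad \pi'^{\sigma}).
\]
Here $\Ad \pi^{\sigma}$ is cuspidal. It differs from $\Ad \pi'^{\sigma}$, because
the sequences $t_{v}(\pi)$ and $t_{v}(\pi')$ differ. So the pole at $s = 1$ is
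simple and $\Pi_{\sigma}$ is cuspidal. Thus $\Pi_{\sigma} \in \cT$.

Next, $\omega_{\pi'^{\sigma}}/\omega_{\pi^{\sigma}} = \nu^{j}$. So the exterior
square of the Satake parameter of $\Pi_{\sigma}$ is the Satake parameter of
\[
(\Ad \pi^{\sigma} \boxplus \Ad \pi'^{\sigma}) \otimes \nu.
\]
Hence $\Pi_{\sigma}$ determines the set
$\{\tau(\pi^{\sigma}), \tau(\pi'^{\sigma})\}$. It follows that
$\sigma \mapsto \Pi_{\sigma}$ is at most two-to-one on $\Sigma$.

\medskip

(Step-4): Let $v \in V_{1}$. As the parities are equal,
Proposition~\ref{T:201} (2) gives
\[
a_{v}(\pi'^{\sigma})/a_{v}(\pi^{\sigma}) = \sigma(\zeta_{v}) = \zeta_{v}^{j}
= \zeta_{v}\, \nu(v)^{(j-1)/2}.
\]
Therefore
\begin{equation} \label{E:6}
a_{v}(\Pi_{\sigma}) = \zeta_{v}\, |a_{v}(\pi^{\sigma})|^{2}
= \zeta_{v}\, t_{v}(\pi_{1}^{\sigma}).
\end{equation}
Neither $V_{1}$ nor $\zeta_{v}$ depends on $\sigma$. We apply Theorem~\ref{T:303}
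twice, with $b_{v} = \bar{\zeta}_{v}$ on $V_{1}$ and with $b_{v} = 1$ on $V_{1}$,
and with $b_{v} = 0$ elsewhere. As $|\Sigma| > 2Z + Z$, some $\sigma \in \Sigma$
satisfies both
\[
\Bigl| \sum_{v \in V_{1}} \bP(v)\, \bar{\zeta}_{v}\, a_{v}(\Pi_{\sigma}) \Bigr| < \eta
\quad \text{and} \quad
\Bigl| \sum_{v \in V_{1}} \bP(v)\, a_{v}(\tau(\pi_{1}^{\sigma})) \Bigr| < \eta.
\]
By \eqref{E:6} and \eqref{E:1},
\[
\eta > \sum_{v \in V_{1}} \bP(v)\, t_{v}(\pi_{1}^{\sigma}) \geq \bP(V_{1}) - \eta,
\]
as required. \qed

\subsection{Estimations again} \label{S:33}

It remains to check that the two variants together cover all degrees, and to
treat the dihedral forms.

\medskip

\emph{Proof of Theorem~\ref{TM:1}}: Put $\eta = \epsilon/6$, and fix $s$ with
$e^{-s} \leq \eta$. The set in (1) is $V_{0}$, and the set in (2) is contained in
$V_{0} \cup V_{1}$. So it is enough to prove $\bP(V_{i}) \leq 3\eta$. For large
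$Q$, in both settings, $x$ exceeds any fixed power of $\log Q$. Hence the error
term in Theorem~\ref{T:302} is at most $\eta$. We must show that
$Z \leq \sqrt{x}$, and that one of the error terms in Theorem~\ref{T:301} is at
most $\eta$ when $D_{i} \leq 3Z$.

\medskip

(A): Take $C = 32 c_{1}$. For large $Q$ we have
$u \leq \log_{2} Q/(8 \log_{3} Q)$ and
$\log(c_{2} u \Delta/\eta^{2}) \leq 2 \log_{3} Q$. So
$Z \leq (\log Q)^{1/4} \leq \sqrt{x}$. If $D_{i} \leq 3Z$, then
$s D_{i}^{2} \ll_{\epsilon} \sqrt{\log Q}$, whereas
$\log x \geq \log Q/\log_{2} Q$. So Theorem~\ref{T:301} (1) applies.

\medskip

(B): Here
\[
\log Z \ll_{\epsilon} \Bigl(1 + \frac{\log Q}{\log x}\Bigr) \log_{2}(Qx).
\]
This is $O_{\epsilon}(C^{-2} \log x)$ if $x \leq Q$, and
$O_{\epsilon}(\log_{2} x)$ if $x > Q$. Also $\log k$ and $\log_{2} Q$ are at most
$C^{-1} \log x$. So once $Q$ is large in terms of $C$,
\[
\log(k Z \log Q) \ll_{\epsilon} C^{-1} \log x.
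\]
Take $C$ large in terms of $\epsilon$. Then $Z \leq \sqrt{x}$, and for
$D_{i} \leq 3Z$ the error term in Theorem~\ref{T:301} (2) is $O(x^{-\kappa/4})$.
\qed

\begin{lemma} \label{T:307}
Let $M/K$ be quadratic, and let
$\xi_{1}, \xi_{2} : G_{M} \to \overline{\bQ}_{2}^{\times}$ be continuous
characters. Assume that $M/K$, $\xi_{1}$ and $\xi_{2}$ are unramified outside
$R$, that $\xi_{1} \ne 1$, and that $\xi_{2}$ has infinite order. Let $V$ be the
set of good $v$ which split in $M$ and lie below a place $w$ with
$\xi_{1}(\Fr_{w}) \ne 1$ and $\xi_{2}(\Fr_{w}) \ne \pm 1$. Then for every integer
$s \geq 1$,
\[
\bP(V) \geq (1 - 2^{-s})/4 + O_{s}(x^{-\kappa/2} \log Q).
\]
\end{lemma}

\emph{Proof}: The image of $\xi_{1}$ has a complex character of prime order. The
image of $\xi_{2}$ modulo torsion is $\bZ_{2}^{a}$ with $a \geq 1$, so it has a
complex character of order $2^{s}$. By class field theory we obtain Hecke
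characters $\theta_{1}$ and $\theta_{2}$ of $M$, unramified outside $R$. In a
$p$-adic field, a unit which is $1$ modulo $p^{h+2}$ is a $p^{h}$-th power. So
both conductors have norm at most $R^{O_{s}(1)}$.

For good split $v$ put
\[
f(v) = \sum_{w \mid v} (1 - \theta_{1}(w))
\Bigl(1 - 2^{-s} \sum_{j=1}^{2^{s}} \theta_{2}(w)^{j}\Bigr),
\]
and put $f(v) = 0$ otherwise. The second factor is the indicator function of
$\theta_{2}(w) \ne 1$. So $|f| \leq 4$, and $f$ vanishes outside $V$. Expand the
product and apply Proposition~\ref{T:204} (2). The hypothesis of
Lemma~\ref{T:205} holds with $B \ll_{s} \log Q$ and
$\delta \in \{1 - 2^{-s}, 1\}$. \qed

\medskip

\emph{Proof of Theorem~\ref{TM:2}}: Fix $s$ with $2^{-s} \leq \epsilon$. For
large $Q$, the bound of Lemma~\ref{T:307} is at least $1/4 - \epsilon$. We take
$l = 2$.

Suppose that $\pi$ is dihedral with respect to $M$. Then $M/K$ is unramified
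outside $R$, and $\rho_{\pi}$ is induced from a character $\psi$ of $G_{M}$. Let
$\xi$ be the quotient of $\psi$ by its conjugate over $K$. It has infinite order
by Proposition~\ref{T:201} (4). We have $t_{v}(\pi) = 0$ for inert $v$, and
\begin{equation} \label{E:7}
\iota(t_{v}(\pi)) = 2 + \xi(\Fr_{w}) + \xi(\Fr_{w})^{-1}
\end{equation}
for split $v$ and $w \mid v$. Let $\chi \ne 1, \chi_{M}$ be a quadratic character
unramified outside $R$. Lemma~\ref{T:307}, with $\xi_{1} = \chi|_{G_{M}}$ and
$\xi_{2} = \xi$, gives
\begin{equation} \label{E:8}
\bP\{v : \chi(v) = -1,\ a_{v}(\pi) \ne 0\} \geq 1/4 - \epsilon.
\end{equation}

(1): If one of the two forms is not dihedral, use Theorem~\ref{TM:1} (2). So let
them be dihedral with respect to $M$ and $M'$. If $M \ne M'$, use \eqref{E:8}
with $\chi = \chi_{M'}$. If $M = M'$, let $\xi'$ be attached to $\pi'$ as above.
Both $\xi'\xi$ and $\xi'/\xi$ are nontrivial, since
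$\Ad \pi \not\cong \Ad \pi'$. At least one has infinite order, since their
quotient is $\xi^{2}$. Apply Lemma~\ref{T:307} to these two characters. By
\eqref{E:7}, $t_{v}(\pi) \ne t_{v}(\pi')$ on $V$.

\medskip

(2): By (1) we may assume $\pi' = \pi \otimes \chi$. Then $\chi$ is unramified
outside $R$, and $\chi^{2} = \nu = \omega_{\pi'}/\omega_{\pi}$. If $\nu \ne 1$,
the mean of $1 - \nu(v)$ is $1 + O(x^{-\kappa/2} \log Q)$, by
Proposition~\ref{T:204} (2) and Lemma~\ref{T:205}. So the central characters
differ on a set of mass at least $1/2 - \epsilon$.

If $\nu = 1$, then $\chi$ is quadratic, and $\pi_{v} \not\cong \pi'_{v}$ whenever
$\chi(v) = -1$ and $a_{v}(\pi) \ne 0$. For dihedral $\pi$ we conclude by
\eqref{E:8}. Otherwise we use Theorem~\ref{TM:1} (1), together with
$\bP\{\chi(v) = -1\} = 1/2 + O(x^{-\kappa/2} \log Q)$. \qed

\medskip

\emph{Proof of Theorem~\ref{TM:3}}: Apply Theorem~\ref{TM:2} with
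$\epsilon = 1/8$. Replacing $Q$ by $\max(Q, Q_{0})$ affects only the implied
constants. At most $2 \log N_{S}/\log x$ places of $S$ have $q_{v} > \sqrt{x}$.
By \eqref{E:4},
\[
\bP(S) \leq \frac{4 \log N_{S}}{\sqrt{x} \log x} \ \text{ in (A)}, \qquad
\bP(S) \leq \frac{4 \log N_{S}}{x} \ \text{ in (B)}.
\]
So $\bP(S) < 1/8$ when $x$ is a large multiple of the right side of (3 A),
respectively (3 B). A good place of least norm satisfying (1) and (2) therefore
obeys both bounds. \qed

\medskip

\emph{Proof of Corollary~\ref{T:101}}: Take $K = \bQ$ and
$Q = \max(Nk^{2}, Q_{0})$, and take the least $x$ allowed in (A) for
$\epsilon = 1/8$. There are at most $(kN)^{O(1)}$ pairs of distinct newforms.
Their central characters are trivial, so by Theorem~\ref{TM:2} (2) a prime drawn
from $\bP$ separates the eigenvalues of a given pair with probability at least
$1/8$. Hence some $O(\log kN)$ primes $p \leq x$ separate all pairs. Over $\bC$,
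their operators $T_{p}$ generate the full diagonal algebra in the basis of
newforms. A comparison of dimensions gives the assertion over $\bQ$. \qed

\section{The Large Sieve over Small Primes} \label{S:4}

This section proves Theorem~\ref{T:303}. Put $z = \sqrt{x}$. All ideals below are
squarefree and prime to $R$. For such an ideal $\fN$ and $\tau \in \cT$, put
$a_{\fN}(\tau) = \prod_{v \mid \fN} a_{v}(\tau)$. Note that
$|a_{v}(\tau)| \leq 4$.

\subsection{An Inequality for Sifted Ideals}

In setting (A) we cannot afford to lose a power of $\log Q$. This is the reason
for the sieve weights in the next proof.

\begin{lemma} \label{T:401}
There is a constant $c_{1} \geq 1$ with the following property. Let
$X \geq Y \geq (Qz)^{c_{1}}$, and let $\tau_{1}, \ldots, \tau_{J} \in \cT$ be
distinct, with $J \leq 2z$. Let the complex numbers $\gamma_{\fN}$ be supported
on ideals with $Y \leq N\fN \leq X$, all of whose prime factors have norm greater
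than $z$. Then
\[
\sum_{i=1}^{J} \Bigl| \sum_{\fN} \gamma_{\fN}\, a_{\fN}(\tau_{i}) \Bigr|^{2}
\ll \Bigl(\frac{\log X}{\log z}\Bigr)^{64} \sum_{\fN} |\gamma_{\fN}|^{2} N\fN.
\]
\end{lemma}

\emph{Proof}: Fix a smooth real function $G$ supported in $[-1,1]$ with
$G(0) = 1$. Let $\mu$ be the M\"obius function, and put
\[
\theta(\fN) = \sum_{\fD \mid \fN} \mu(\fD)\, G\Bigl(\frac{\log N\fD}{\log z}\Bigr),
\qquad \Phi(y) = e^{-y/X} - e^{-2y/Y} \geq 0.
\]
On the support of $\gamma$ we have $\theta(\fN) = 1$ and
$\Phi(N\fN) \geq e^{-1} - e^{-2}$. By duality and positivity, it is enough to
bound the largest eigenvalue of the Hermitian matrix
\[
H_{ij} = \sum_{\fN} \frac{\theta(\fN)^{2}\, \Phi(N\fN)}{N\fN}\,
a_{\fN}(\tau_{i}) \overline{a_{\fN}(\tau_{j})}.
\]
We show that $H_{ij} \ll 1/z$ for $i \ne j$ and that
$H_{ii} \ll (\log X/\log z)^{64}$. Since $J \leq 2z$, the lemma follows.

\medskip

(Step-1): Let $i \ne j$, and put
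$h(\fN) = a_{\fN}(\tau_{i}) \overline{a_{\fN}(\tau_{j})}$. After expanding
$\theta^{2}$, the series $F(s) = \sum_{\fN} \theta(\fN)^{2} h(\fN) N\fN^{-s}$ is
a combination, with bounded coefficients, of $O(z^{2})$ terms
\[
h(\fM) N\fM^{-s} \prod_{v \nmid R\fM} (1 + h(v) q_{v}^{-s}), \qquad N\fM \leq z^{2}.
\]
Write $L(s) = \prod_{v} L_{v}(s)$ for $L(s, \tau_{i} \times \tilde{\tau}_{j})$.
By temperedness, the last product equals
\[
L(s) \prod_{v \mid R\fM} L_{v}(s)^{-1}
\prod_{v \nmid R\fM} \bigl(1 + O(q_{v}^{-2 {\rm Re}\, s})\bigr).
\]
For ${\rm Re}\, s \geq 3/4$ we have $|L_{v}(s)^{-1}| \leq q_{v}^{20}$, and the
infinite product is holomorphic and bounded. So by \eqref{E:2}, $F(s)$ is
holomorphic there and is $\ll (Qz(1 + |{\rm Im}\, s|))^{O(1)}$. By Mellin
inversion,
\[
H_{ij} = \frac{1}{2\pi\sqrt{-1}} \int_{(1)} F(1+s)\, \Gamma(s)
\bigl(X^{s} - (Y/2)^{s}\bigr)\, ds.
\]
The integrand has no pole at $s = 0$. Moving the line to ${\rm Re}\, s = -1/4$
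gives $H_{ij} \ll Y^{-1/4} (Qz)^{O(1)}$. This is $\ll 1/z$ if $c_{1}$ is large.

\medskip

(Step-2): For the diagonal we use Fourier inversion, as in \cite{GT10},
Appendix D. Write $e^{y} G(y) = \int_{\bR} g(t) e^{-\sqrt{-1}\, ty}\, dt$ with
$g$ a Schwartz function. Then
\[
\theta(\fN) = \int_{\bR} g(t) \prod_{v \mid \fN}
\bigl(1 - q_{v}^{-(1 + \sqrt{-1}\, t)/\log z}\bigr)\, dt.
\]
Put $T = 1 + |t|$. We have $|1 - e^{-s}| \leq \min(2, |s|)$ for
${\rm Re}\, s \geq 0$. So by the Cauchy--Schwarz inequality,
\[
\theta(\fN)^{2} \ll \int_{\bR} |g(t)| \prod_{v \mid \fN}
\min\Bigl(2, \frac{T \log q_{v}}{\log z}\Bigr)^{2} dt.
\]
Also $\Phi(y) \leq e^{-y/X} \ll y^{-1/\log X}$ for $y \geq 1$. Hence
\[
H_{ii} \ll \int_{\bR} |g(t)| \exp\Bigl(16 \sum_{v}
\min\Bigl(2, \frac{T \log q_{v}}{\log z}\Bigr)^{2} q_{v}^{-1 - 1/\log X}\Bigr) dt.
\]
By Mertens' estimates for $K$, the places with $\log q_{v} \leq (\log z)/T$
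contribute $O(1)$ to the exponent. The others contribute at most
$64 \log(T \log X/\log z) + O(1)$. As $g$ decays rapidly, we get
$H_{ii} \ll (\log X/\log z)^{64}$. \qed

\subsection{Proof of Theorem~\ref{T:303}}

Suppose that more than $Z$ representations satisfy the inequality. Choose
$J = \lfloor Z \rfloor + 1 \leq 2z$ of them, say $\tau_{1}, \ldots, \tau_{J}$,
and put $S_{i} = \sum_{v} \bP(v) b_{v} a_{v}(\tau_{i})$.

Let $u$ be as in \eqref{E:5}. If $\fN$ has exactly $u$ prime factors, put
$\gamma_{\fN} = u! \prod_{v \mid \fN} \bP(v) b_{v}$, and otherwise put
$\gamma_{\fN} = 0$. Then $\sum |\gamma_{\fN}| \leq 1$ and
$|\gamma_{\fN}| N\fN \leq u!\, \Delta^{u}$, so
\[
\sum_{\fN} |\gamma_{\fN}|^{2} N\fN \leq (u\Delta)^{u}.
\]

Among $u$ places drawn independently from $\bP$, a repetition has probability at
most $u^{2}\Delta/z$. Therefore
\[
\Bigl| S_{i}^{u} - \sum_{\fN} \gamma_{\fN}\, a_{\fN}(\tau_{i}) \Bigr|
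\leq \frac{4^{u} u^{2} \Delta}{z} \leq \frac{\eta^{u}}{2}.
\]
The last inequality follows from $z \geq Z$, provided $c_{2} \geq 32$.

The support of $\gamma$ lies in $z^{u} \leq N\fN \leq z^{2u}$, and
$z^{u} \geq (Qz)^{c_{1}}$ by the choice of $u$. Lemma~\ref{T:401} now gives
\[
J \eta^{2u}/4 \ll (2u)^{64} (u\Delta)^{u}.
\]
If the constant $c_{2}$ is large enough, this implies $J \leq Z$, a
contradiction. \qed

\begin{thebibliography}{KMV02}

\bibitem[BH97]{BH97} C.~Bushnell, G.~Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory 65 (1997).

\bibitem[Bl06]{Bl06} D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in: Noncommutative Geometry and Number Theory, Vieweg, 2006.

\bibitem[Br06]{Br06} F.~Brumley, \emph{Effective multiplicity one on $GL_{N}$ and narrow zero-free regions for Rankin--Selberg $L$-functions}, Amer. J. Math. 128 (2006).

\bibitem[BTZ22]{BTZ22} F.~Brumley, J.~Thorner, A.~Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. 24 (2022).

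\bibitem[CT26]{CT26} Cureton, Thorner (investigators), \emph{Report: A quasi-Riemann hypothesis for Dedekind zeta functions}, Axiom Math, preprint, hexagon:2610.00200v2 (2026).

\bibitem[DK00]{DK00} W.~Duke, E.~Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, with an appendix by D.~Ramakrishnan, Invent. Math. 139 (2000).

\bibitem[Fa83]{Fa83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem[FSW26]{FSW26} C.~Frei, E.~Sofos, M.~Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem[GH93]{GH93} D.~Goldfeld, J.~Hoffstein, \emph{On the number of Fourier coefficients that determine a modular form}, Contemp. Math. 143 (1993).

\bibitem[GJ78]{GJ78} S.~Gelbart, H.~Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

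\bibitem[GT10]{GT10} B.~Green, T.~Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).

\bibitem[HY26]{HY26} P.~Humphries, L.~Yang, \emph{Rankin--Selberg subconvexity via spectral reciprocity}, arXiv:2606.11451.

\bibitem[IK04]{IK04} H.~Iwaniec, E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[JS81]{JS81} H.~Jacquet, J.~Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem[KMV02]{KMV02} E.~Kowalski, P.~Michel, J.~VanderKam, \emph{Rankin--Selberg $L$-functions in the level aspect}, Duke Math. J. 114 (2002).

\bibitem[Liu26]{Liu26} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[LO77]{LO77} J.~Lagarias, A.~Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields, Academic Press, 1977.

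\bibitem[LW09]{LW09} J.~Liu, Y.~Wang, \emph{A theorem on analytic strong multiplicity one}, J. Number Theory 129 (2009).

\bibitem[Me92]{Me92} R.~Meshulam, \emph{An uncertainty inequality for groups of order $pq$}, European J. Combin. 13 (1992).

\bibitem[MW89]{MW89} C.~M{\oe}glin, J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[Ne12]{Ne12} J.~Nekov\'a\v{r}, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. 64 (2012).

\bibitem[OAI26]{OAI26} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane ${\rm Re}\, s > 7/8$}, preprint, 30 September 2026.

\bibitem[Ra94]{Ra94} D.~Ramakrishnan, \emph{A refinement of the strong multiplicity one theorem for $GL(2)$}, Invent. Math. 116 (1994).

\bibitem[Ra00]{Ra00} D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $SL(2)$}, Ann. of Math. 152 (2000).

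\bibitem[Ri77]{Ri77} K.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977.

\bibitem[Rj98]{Rj98} C.~S.~Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Int. Math. Res. Not. (1998).

\bibitem[Ro84]{Ro84} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).

\bibitem[Se81]{Se81} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem[Sh78]{Sh78} G.~Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. 45 (1978).

\bibitem[St87]{St87} J.~Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. 1240, Springer, 1987.

\bibitem[Ta89]{Ta89} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. 98 (1989).

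\bibitem[Ta95]{Ta95} R.~Taylor, \emph{On Galois representations associated to Hilbert modular forms II}, in: Elliptic Curves, Modular Forms and Fermat's Last Theorem, Int. Press, 1995.

\bibitem[Wa15]{Wa15} Song Wang, \emph{Grunwald--Wang theorem, an effective version}, Sci. China Math. 58 (2015).

\end{thebibliography}

\end{document}
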